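# Provably Physical-Constraint-Preserving and Convergent Schemes via Geometric Quasilinearization for General Relativistic MHD Equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations of general relativistic magnetohydrodynamics (GRMHD) routinely produce unphysical states, which are then repaired by artificial floors. We construct explicit schemes of arbitrarily high order that provably keep the density and pressure positive and the velocity subluminal on a general smooth curved background. The time step is restricted only by the mesh and the coordinate speed of light. The schemes conserve rest mass and magnetic flux and satisfy a discrete divergence-free condition exactly. The analysis rests on a covariant form of geometric quasilinearization. The main new ingredient is a discretization of the gravitational source as the work done when each state in the stencil is transferred adiabatically to the metric of the updated node. This source cancels the effect of the varying metric on the constraints, leaving only the discrete magnetic divergence. Without assuming pointwise bounds on the numerical solution, we prove consistency with the equations and the entropy inequality, an error estimate uniform in the magnetization, convergence in the force-free limit, and convergence at the design order for smooth flows.

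## 1. Introduction

This paper concerns the robust computation of ideal GRMHD, the standard model for black hole accretion, relativistic jets and neutron star mergers. Let

$$g=-\alpha^2dt^2+\gamma_{ij}(dx^i+\beta^idt)(dx^j+\beta^jdt)$$

be a given smooth metric on $[0,T]\times\mathbb T^3$. Greek indices run from 0 to 3, with $x^0=t$, and $i,j$ run from 1 to 3. The plasma is described by its rest-mass density $\rho$, pressure $p$, four-velocity $u$, and dual Faraday tensor $F^{\mu\nu}=u^\mu b^\nu-u^\nu b^\mu$, where $b\cdot u=0$. We consider an ideal gas with adiabatic index $\Gamma\in(1,2]$ and put $q=\Gamma/(\Gamma-1)$, $w=\rho+qp$. The stress-energy tensor is $T=T_{\rm fl}+M[F]$, where

$$T_{\rm fl}^{\mu\nu}=wu^\mu u^\nu+pg^{\mu\nu},\qquad M^{\mu\nu}[F]=F^{\mu\sigma}F^{\nu}{}_{\sigma}-\tfrac14g^{\mu\nu}F^{\sigma\tau}F_{\sigma\tau}.$$

In terms of the densities $\mathcal N=\sqrt{-g}\,\rho u$, $\mathcal T=\sqrt{-g}\,T$ and $\mathcal F=\sqrt{-g}\,F$, the equations are

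$$\partial_t\mathbf U+\partial_i\mathbf F^i=\mathbf Q,\qquad \mathbf F^\mu=\begin{pmatrix}\mathcal N^\mu\\ \mathcal T^\mu{}_\nu\\ \mathcal F^{\mu j}\end{pmatrix},\quad \mathbf U=\mathbf F^0,\quad \mathbf Q=\begin{pmatrix}0\\ \tfrac12\mathcal T:\partial_\nu g\\ 0\end{pmatrix},\tag{1.1}$$

where the colon denotes full contraction. The magnetic field $\mathcal B^i=\mathcal F^{0i}$ obeys the *divergence-free (DF)* constraint $\partial_i\mathcal B^i=0$. Solutions must also obey the physical constraints

$$\rho>0,\qquad p>0,\qquad u\text{ is a future-directed unit timelike vector}.\tag{1.2}$$

A scheme that maintains (1.2) is called *physical-constraint-preserving (PCP)*. When (1.2) fails, the primitive variables cannot be recovered from $\mathbf U$. Production codes then reset the state using floors (see, e.g., [10]), which inject mass and energy in amounts that are not controlled a priori.

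For flat spacetime, Wu and Tang [27] described the admissible states by linear inequalities with free auxiliary variables. This technique was later developed into geometric quasilinearization (GQL) [26]. They also proved that the first-order Lax–Friedrichs scheme is PCP under a discrete DF condition. High-order PCP schemes followed in [25, 7]. These are locally DF and use a nonconservative source term, as do the semi-discrete entropy stable schemes of [24, 9]. A conservative approach to improving pressure positivity was recently proposed in [2]. For nonrelativistic MHD, positivity has been combined with global DF conditions [15, 29] and with fully discrete entropy inequalities [4]. See [28] for the relativistic Euler equations.

Much less is known in curved spacetime. Radice, Rezzolla and Galeazzi [17] preserved positive density and pointed to the gravitational source as the obstacle to preserving positive pressure. For unmagnetized fluids, Wu [22] obtained PCP schemes under a time step restriction that depends on the state through the source; see also [3]. For GRMHD, the scheme of [6] keeps the reconstructed primitive variables physical, and that of [20] combines entropy-based flux limiting with constrained transport. To our knowledge, the following question is open even at first order.

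> Is there a consistent explicit scheme for GRMHD that conserves mass, is discretely DF, and is PCP for all admissible DF data, with a time step independent of the solution? Can such a scheme have high order, and does it converge?

We answer it as follows.

- The standard pointwise discretization of the source is not PCP for any fixed time step (Theorem 3.1).
- A new discretization gives a first-order scheme that is PCP and DF under the light-speed CFL condition. It satisfies a family of fully discrete entropy inequalities and a local minimum entropy principle (Theorem 4.2).
- This scheme extends to PCP and DF schemes of arbitrarily high order (Theorem 5.1). In Minkowski coordinates they conserve all eight variables, which improves on [25, 7] already in special relativity.
- The schemes are consistent for all admissible DF data of bounded energy (Theorem 6.1). They converge uniformly in the magnetization and in the force-free limit (Theorem 6.2). With the limiter included, they converge at the design order to smooth solutions (Theorem 6.3).

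Our strategy comes from the analysis of central schemes for ideal MHD by Wu, Jiang and Shu [23]. They test the update against the GQL inequalities, isolate the term of indefinite sign, and discretize a source so that this term cancels exactly. Their indefinite term is a divergence error. Here there is a second one, because the states in a stencil belong to different admissible sets, one for each value of the metric. Passing to orthonormal frames as in [22] identifies these sets, but destroys the conservation form of the induction equation. We instead map each state nonlinearly to the new metric, keeping its fluxes of mass, entropy and magnetic field fixed.

Locally flat metrics have been used before in [16, 12], and the transfer is similar in spirit to hydrostatic reconstruction [1]. We also use central-difference constrained transport [21], convex limiting [13], the relative entropy method [5, 8], and Strang's linearization argument [19].

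Section 2 develops the covariant GQL inequality, and Section 3 examines the standard scheme. Sections 4 and 5 construct the new schemes. Section 6 contains the convergence analysis, and Section 7 concludes.

## 2. Admissible state set and covariant geometric quasilinearization

In this section $g$ is the metric at one point. A *state* is a quadruple $\mathbf V=(\rho,p,u,F)$ satisfying (1.2), where $F$ is an **arbitrary** antisymmetric tensor. The state is *ideal* if $F=u\wedge b$ for some $b\perp u$. The admissible set $G=G_g$ consists of the vectors $\mathbf U$ of ideal states. Timelike and null covectors are always taken to be positive on future timelike vectors.

Put

$$\kappa=p^{1/\Gamma},\qquad \psi=q\kappa^{\Gamma-1},\qquad y=\kappa/\rho,\qquad \mathcal K=\sqrt{-g}\,\kappa u.$$

Then $w=\rho+\psi\kappa$ and $dp=\kappa\,d\psi$. Hence any smooth field of states satisfies

$$u_\nu\nabla_\mu T_{\rm fl}^{\mu\nu}=-\nabla_\mu(\rho u^\mu)-\psi\nabla_\mu(\kappa u^\mu).\tag{2.1}$$

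In particular, smooth solutions of GRMHD conserve $\mathcal K$.

The *free auxiliary variables* are a future unit vector $u_*$, a vector $b_*\perp u_*$, and a number $\kappa_*\ge0$, with corresponding values $p_*$ and $\psi_*$.

**Lemma 2.1 (GQL representation [27]).** *The set $G$ is open and convex, and each $\mathbf U\in G$ comes from exactly one ideal state. Moreover, $\mathbf U\in G$ if and only if $\mathcal N^0>0$ and*

$$\ell_*(\mathbf U):=-\mathcal T^0{}_\nu u_*^\nu-\mathcal N^0-\mathcal B^ib_{*i}+\tfrac12\sqrt{-g}\,b_*^2u_*^0>0\qquad\text{for all }u_*,b_*.$$

This is proved in [27] for the Minkowski metric, with the inequality divided by $u_*^0$. An orthonormal frame adapted to the slice $t=\text{const}$ reduces the general case to that one by an invertible linear change of $\mathbf U$.

The next lemma extends the flux inequality of [27]. It includes the entropy and allows nonideal states, both of which we shall need.

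**Lemma 2.2 (Causality of the GQL current).** *For any state and any auxiliary variables, define*

$$\mathcal J^\mu=-\mathcal T^\mu{}_\nu u_*^\nu-\mathcal N^\mu-\psi_*\mathcal K^\mu-\mathcal F^{\mu\nu}b_{*\nu}+\sqrt{-g}\,(p_*+\tfrac12b_*^2)u_*^\mu.\tag{2.2}$$

*Then $\xi_\mu\mathcal J^\mu\ge0$ for every timelike covector $\xi$, with strict inequality if $\kappa_*=0$. If the state is ideal and $(u_*,b_*,\kappa_*)=(u,b,\kappa)$, then $\mathcal J=0$.*

*Proof.* Let $\chi=-u\cdot u_*\ge1$. We have

$$\mathcal J/\sqrt{-g}=\rho(\chi-1)u+J_{\rm th}+J_{\rm em},\qquad J_{\rm th}=(qp\chi-\psi_*\kappa)u+(p_*-p)u_*,\tag{2.3}$$

where $J_{\rm em}^\mu=-M^{\mu\nu}[F]u_{*\nu}-F^{\mu\nu}b_{*\nu}+\frac12b_*^2u_*^\mu$.

Work in the rest frame of $u_*$, and let $\mathbf E,\mathbf B$ be the electric and magnetic fields of $F$ in that frame. Since $F^{\mu\nu}b_{*\nu}=(\mathbf B\cdot\mathbf b_*,\ \mathbf E\times\mathbf b_*)$,

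$$J_{\rm em}^\mu=\Big(\tfrac12|\mathbf E|^2+\tfrac12|\mathbf B-\mathbf b_*|^2,\ \mathbf E\times(\mathbf B-\mathbf b_*)\Big)=-M^{\mu\nu}[F-u_*\wedge b_*]\,u_{*\nu}.\tag{2.4}$$

This vector is future causal or zero, and so is $\rho(\chi-1)u$.

A timelike covector is a sum of two null ones, so it remains to test $J_{\rm th}$ with a null $\xi$. Normalize $\xi(u_*)=1$ and put $z=\xi(u)>0$. Then $|z-\chi|\le\sqrt{\chi^2-1}$, that is, $2\chi z\ge1+z^2$. Young's inequality gives $\psi_*\kappa z\le p_*+pz^\Gamma/(\Gamma-1)$. Therefore

$$\xi(J_{\rm th})\ge\frac{p}{\Gamma-1}\Big[1+\frac\Gamma2(z^2-1)-z^\Gamma\Big]\ge0,$$

because $z^\Gamma$ is a concave function of $z^2$. If $\kappa_*=0$, then $\xi(J_{\rm th})\ge p\,[\frac q2(1+z^2)-1]>0$, since $q\ge2$. The last assertion follows from (2.3) and (2.4). ∎

Taking $\xi=dt$ shows that, on $G$,

$$\mathcal K^0(\mathbf U)=\min_{u_*,\,b_*,\,\kappa_*>0}\ \frac{\ell_*(\mathbf U)+\sqrt{-g}\,p_*u_*^0}{\psi_*}.\tag{2.5}$$

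Thus $\mathcal K^0$ is concave. Fix a constant $y_0>0$, to be chosen as any lower bound for the initial values of $y$. Define the specific entropy and the entropy current by

$$s=\ln(y/y_0),\qquad \mathcal S^\mu=s\,\mathcal N^\mu .$$

The function $\mathcal S^0=\mathcal N^0\ln(\mathcal K^0/(y_0\mathcal N^0))$ is concave in $(\mathcal N^0,\mathcal K^0)$ and increasing in $\mathcal K^0$. It is therefore concave on $G$, and $G^+=\{\mathbf U\in G:s\ge0\}$ is convex.

Let $\mathsf n$ be the future unit normal of the slices and $W=-u\cdot\mathsf n$ the Lorentz factor. The energy density $\mathcal E=T(\mathsf n,\mathsf n)=-\mathcal T^0{}_\nu\mathsf n^\nu/\sqrt\gamma$ is linear in $\mathbf U$. Since $p\le w/2$, it is comparable to $wW^2+|F|^2$, where $|\cdot|$ is the Euclidean norm of components. On $G^+$ we have $0\le\rho s\le\kappa/y_0$ and $\kappa W\le1+pW^2$. Consequently,

$$|\mathbf F^\mu|+|\mathbf Q|+|\mathcal S^\mu|\le C(1+\mathcal E)\quad\text{on }G^+,\tag{2.6}$$

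where $C$ depends only on the spacetime, $\Gamma$, and an upper bound for $1/y_0$.

## 3. Rigorous PCP analysis of the standard central scheme

Consider the uniform grid of spacing $h$ on $\mathbb T^3=\mathbb R^3/\mathbb Z^3$, with $\Delta t=\lambda h$ and $t_n=n\Delta t$. Let $c_l=-c_{-l}$, $0<|l|\le r$, be the coefficients of the standard central difference of order $2r$, so that $\sum_l lc_l=1$. Assume $1/h>2r$, and define

$$D_if(x)=\frac1h\sum_lc_lf(x+lhe_i),\qquad L_if(x)=\sum_l|c_l|\big(f(x+lhe_i)-f(x)\big),\qquad \bar c=\sum_l|c_l|.$$

Write $\operatorname{div}_h\mathcal B=D_i\mathcal B^i$. The Lax–Friedrichs scheme with discrete source $\boldsymbol\Sigma$ is

$$\mathbf U^L=\mathbf U^n-\Delta t\,D_i\mathbf F^i(\mathbf U^n)+a\lambda\sum_iL_i\mathbf U^n+\boldsymbol\Sigma.\tag{3.1}$$

We impose the CFL condition

$$a>\max_{t,x,i}\big(|\beta^i|+\alpha\sqrt{\gamma^{ii}}\big),\qquad 3a\bar c\lambda<1.\tag{3.2}$$

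The maximum is the coordinate speed of light, and $\bar c=1$ when $r=1$.

Label the $m=6r+1$ stencil points by $k=0$ and $k=(i,l)$. Introduce the offsets and covectors

$$d_0=0,\quad \xi^0=(1-3a\bar c\lambda)\,dt,\qquad d_{(i,l)}=lhe_i,\quad \xi^{(i,l)}=\lambda\big(a|c_l|\,dt-c_l\,dx^i\big).$$

By (3.2), each $\xi^k$ is timelike at every point of spacetime. The scheme becomes

$$\mathbf U^L(x)=\sum_k\xi^k_\mu\,\mathbf F^\mu(x+d_k)+\boldsymbol\Sigma(x).\tag{3.3}$$

Let $\Delta_k=(\Delta t,-d_k)$ be the spacetime displacement from the $k$th stencil point to the updated node. Direct summation gives

$$\sum_k\xi^k=dt,\qquad \sum_k\xi^k_\mu\Delta_k^\nu=\Delta t\,\delta_\mu^\nu,\qquad \sum_k\xi^k_\mu\mathcal F^{\mu0}(x+d_k)=\Delta t\operatorname{div}_h\mathcal B(x).\tag{3.4}$$

**Theorem 3.1 (Failure of the standard source discretization).** *Let $g=-dt^2+(1+t)^2|dx|^2$ and $\boldsymbol\Sigma=\Delta t\,\mathbf Q(\mathbf U^n)$. For every $a$, $h$ and $\Delta t>0$, there are admissible DF data at $t=0$ for which $\mathbf U^L\notin G$.*

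*Proof.* Take a uniform plasma at rest with field $\mathbf B\neq0$. All differences in (3.1) vanish. Only the energy changes, and

$$-(\mathcal T^0{}_0)^L=\rho+\frac p{\Gamma-1}+\frac{|\mathbf B|^2}2-\Delta t\Big(3p+\frac{|\mathbf B|^2}2\Big).$$

At time $\Delta t$ choose $u_*=\partial_t$ and $b_{*i}=B^i/(1+\Delta t)$. Then

$$\ell_*(\mathbf U^L)=p\Big(\frac1{\Gamma-1}-3\Delta t\Big)-\frac{\Delta t^2}{2(1+\Delta t)}|\mathbf B|^2 .$$

This is negative for small $p$, so $\mathbf U^L\notin G$ by Lemma 2.1. ∎

*Remark 3.2.* The example applies to every numerical flux. It forces $\Delta t=O(\sqrt p/|\mathbf B|)$, a restriction that degenerates in strongly magnetized plasma.

## 4. New first-order scheme: provably PCP, DF and entropy stable

Lemma 2.2 cannot be applied directly to (3.3), because each term refers to a different metric. The following construction removes this obstacle. The Hodge dual is denoted by $\star$.

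**Lemma 4.1 (Adiabatic transfer).** *Let $\xi$ be timelike for two metrics $g$ and $\tilde g$. For every state $\mathbf V$ for $g$, there are a unique state $\tilde{\mathbf V}$ for $\tilde g$ and a unique $\sigma\in\mathbb R$ such that*

$$\xi_\mu\big(\tilde{\mathcal N}^\mu,\tilde{\mathcal K}^\mu,\tilde{\mathcal F}^{\mu\nu},\tilde\star\tilde{\mathcal F}^{\mu\nu}\big)=\xi_\mu\big(\mathcal N^\mu,\mathcal K^\mu,\mathcal F^{\mu\nu},\star\mathcal F^{\mu\nu}\big),\qquad \xi_\mu\tilde{\mathcal T}^\mu{}_\nu=\xi_\mu\mathcal T^\mu{}_\nu+\sigma\xi_\nu.\tag{4.1}$$

*If $\tilde g=g(\tau)$ moves smoothly in a compact set of metrics for which $\xi$ is timelike, then the transferred state satisfies*

$$\sigma'=\tfrac12\mathcal T:g',\qquad |\mathcal T'|\le C|\mathcal T|\,|g'|.\tag{4.2}$$

*The constant $C$ depends only on that compact set, the direction of $\xi$, and $\Gamma$.*

*Proof.* Conditions (4.1) are invariant under rescaling of $\xi$ and under linear coordinate changes of determinant one. We may therefore assume $\xi=dx^0$. In this proof $\alpha$, $\gamma$, $W$, $\mathbf E$ and $\mathbf B$ refer to the slices $x^0=\text{const}$.

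The conditions on $\mathcal F$ and $\star\mathcal F$ fix $\sqrt\gamma B^i$ and $\sqrt\gamma E^i$. These six numbers determine $\tilde F$ linearly, with coefficients smooth in $\tilde g$. The electromagnetic momentum

$$\sqrt{-g}\,M^0{}_i=\epsilon_{ijk}(\sqrt\gamma E^j)(\sqrt\gamma B^k)$$

is then unchanged.

Let $H=w/\rho$ and $\pi=Hu$. The fluid momentum is $\mathcal N^0\pi_i$. The remaining conditions, apart from the one defining $\sigma$, therefore say that $\mathcal N^0$, $y$ and $\pi_i$ are unchanged. They reduce to one equation for the new density:

$$\sqrt{\tilde\gamma}\,\rho\,W=\mathcal N^0,\qquad W=\sqrt{1+\tilde\gamma^{ij}\pi_i\pi_j/H^2},\qquad H=1+qy^\Gamma\rho^{\Gamma-1}.\tag{4.3}$$

The left side tends to $0$ as $\rho\to0$ and to $\infty$ as $\rho\to\infty$. Since $0<d\ln H/d\ln\rho<1$, its logarithmic derivative with respect to $\ln\rho$ is

$$1-(1-W^{-2})\frac{d\ln H}{d\ln\rho}\ge W^{-2}>0.$$

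This proves existence, uniqueness, and smooth dependence on $\tilde g$.

Along a path of metrics, (4.3) now gives $|\rho'|\le CW^2\rho|g'|$. Hence $|H'|\le CW^2H|g'|$ and $|p'|\le CW^2p|g'|$. Put $\varpi=HW$. From $\varpi^2=H^2+\gamma^{ij}\pi_i\pi_j$ we obtain $|\varpi'|\le C\varpi|g'|$. The components $\pi^\mu$ are linear in $(\varpi,\pi_i)$ with coefficients smooth in the metric, and

$$\sqrt{-g}\,T_{\rm fl}^{\mu\nu}=\alpha\mathcal N^0\pi^\mu\pi^\nu/\varpi+\sqrt{-g}\,p\,g^{\mu\nu}.$$

The derivative of this expression is bounded by $CwW^2|g'|$. The derivative of the electromagnetic part is bounded by $C|F|^2|g'|$. Since $wW^2+|F|^2\le C|\mathcal T|$, the inequality in (4.2) follows.

Finally, regard $g(x^0)$ as a spatially homogeneous spacetime carrying the field of states $\mathbf V(x^0)$. By (4.1), this field conserves $\rho u$ and $\kappa u$ and solves the vacuum Maxwell equations. Thus $\nabla_\mu M^{\mu\nu}=0$, and (2.1) yields

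$$0=\sqrt{-g}\,u^\nu\nabla_\mu T^\mu{}_\nu=u^\nu\big(\partial_\mu\mathcal T^\mu{}_\nu-\tfrac12\mathcal T:\partial_\nu g\big)=u^0\big(\sigma'-\tfrac12\mathcal T:g'\big).$$

As $u^0>0$, this proves the identity in (4.2). ∎

We can now define the source. Fix a node $x$ and put $\tilde g=g(t_{n+1},x)$. For each $k$, transfer the state at $(t_n,x+d_k)$ to $\tilde g$ using $\xi^k$, and call the result $(\tilde{\mathbf V}_k,\sigma_k)$. Set

$$\boldsymbol\Sigma(x)=\Big(0,\ \sum_k\sigma_k\xi^k_\nu,\ 0\Big)^{\!\top}.\tag{4.4}$$

Each $\sigma_k$ requires one solution of the monotone scalar equation (4.3). It vanishes when the two metrics agree.

**Theorem 4.2 (PCP property of the new first-order scheme).** *Assume (3.2), $\mathbf U^n\in G$ at every node, and $\operatorname{div}_h\mathcal B^n=0$. Then the scheme (3.1), (4.4) satisfies*

$$\mathbf U^L(x)\in G_{\tilde g},\qquad \operatorname{div}_h\mathcal B^L=0,\qquad y^L(x)\ge\min_ky^n(x+d_k).$$

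*Moreover, for every concave nondecreasing $f$,*

$$\big(f(y)\mathcal N^0\big)^L(x)\ge\sum_k\xi^k_\mu\,\big(f(y)\mathcal N^\mu\big)^n(x+d_k).\tag{4.5}$$

*Proof.* By (3.3), (4.1) and (4.4),

$$\mathbf U^L(x)=\sum_k\xi^k_\mu\,\mathbf F^\mu(\tilde{\mathbf V}_k,\tilde g).$$

Every term now refers to the same metric. Let $\hat{\mathcal K}=\sum_k\xi^k_\mu\mathcal K^\mu(x+d_k)$. Choose auxiliary variables for $\tilde g$, evaluate (2.2) at $\tilde{\mathbf V}_k$, contract with $\xi^k$, and sum. The transfer preserves $\xi^k_\mu\mathcal K^\mu$ and $\xi^k_\mu\mathcal F^{\mu0}$, so (3.4) gives the exact identity

$$\ell_*(\mathbf U^L)+\sqrt{-\tilde g}\,p_*u_*^0-\psi_*\hat{\mathcal K}=\sum_k\xi^k_\mu\mathcal J^\mu(\tilde{\mathbf V}_k)+\Delta t\,b_{*0}\operatorname{div}_h\mathcal B^n.\tag{4.6}$$

The last term vanishes by assumption.

For $\kappa_*=0$, Lemma 2.2 gives $\ell_*(\mathbf U^L)>0$. Also $(\mathcal N^0)^L$ is the sum of the positive numbers $\xi^k_\mu\mathcal N^\mu(x+d_k)$. Hence $\mathbf U^L\in G_{\tilde g}$ by Lemma 2.1.

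For $\kappa_*>0$, (4.6) and (2.5) give $\mathcal K^0(\mathbf U^L)\ge\hat{\mathcal K}$. Equivalently,

$$y^L(x)\ge\sum_k\frac{\xi^k_\mu\mathcal N^\mu(x+d_k)}{(\mathcal N^0)^L(x)}\;y^n(x+d_k).$$

The right side is a convex combination. This proves the minimum principle, and Jensen's inequality proves (4.5).

Finally, the difference operators commute, and $D_jD_i\mathcal F^{ij}=0$ by antisymmetry. Thus $\operatorname{div}_h\mathcal B^L=0$. ∎

*Remark 4.3.* The last term in (4.6) is the covariant counterpart of the term $-\Delta t(\mathbf v^*\cdot\mathbf B^*)\operatorname{div}\mathbf B$ in [23]. The source (4.4) has removed every term due to the variation of the metric. The transferred states are in general not ideal, which is why Lemma 2.2 allows arbitrary $F$.

*Remark 4.4.* The proof is local and uses only nodal values of the metric. It therefore applies at interior nodes of any regular chart with spacelike slices, including horizon-penetrating charts of the Kerr spacetime.

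## 5. New high-order schemes: provably PCP and DF

Let $r$ be even. We write the difference between a high-order update and $\mathbf U^L$ as a sum of local increments. Each increment is DF, so each can be limited separately.

**Time stepping.** Choose an explicit Runge–Kutta method of order $2r$ whose stability polynomial $P$ is the Taylor polynomial of the exponential of degree $2r$. The classical method serves for $r=2$, and extrapolation of the forward Euler method serves for every $r$. Since $r$ is even,

$$|P(\mathrm i\omega)|^2=1-\frac{2(2r+1)}{(2r+2)!}\omega^{2r+2}+O(\omega^{2r+4}).$$

Thus $|P(\mathrm i\omega)|\le1$ on some interval $|\omega|\le\omega_0$ with $\omega_0>0$. One step for $\partial_t\mathbf U=-D_i\mathbf F^i+\mathbf Q$ has the form

$$\mathrm{RK}(\mathbf U^n)=\mathbf U^n-\Delta t\,D_i\hat{\mathbf F}^i+\Delta t\,\hat{\mathbf Q},$$

where hats denote weighted sums over the stages. If a stage value at some node is not admissible, we use the fluxes and source of $\mathbf U^n$ at that node for that stage.

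**Filter.** The operators $hD_i$ and $L_i$ have Fourier symbols $\mathrm i\widehat D$ and $-\widehat L$, where

$$\widehat D(\omega)=\sin\omega\sum_{j=0}^{r-1}\frac{4^j(j!)^2}{(2j+1)!}\sin^{2j}\frac\omega2,\qquad \widehat L(\omega)=\sum_l|c_l|(1-\cos l\omega)\in[0,2\bar c].$$

The first sum is a truncation of the series for $\omega/\sin\omega$, so $0\le\widehat D\le\omega$ on $[0,\pi]$. Hence $\phi=\frac12\widehat D\cot(\omega/2)$ is an even trigonometric polynomial with $0\le\phi\le1$ and $\phi(0)=1$. Since $\widehat L$ is divisible by $\sin^2(\omega/2)$,

$$\widehat R=\widehat L\,\big[1-(1-\phi)^r\big]/\widehat D$$

is an odd trigonometric polynomial. Let $R_i$ be the real finite difference operator in direction $i$ with symbol $\mathrm i\widehat R$. It annihilates constants. Define

$$\Lambda=I+a\lambda\sum_i(L_i-hD_iR_i).$$

Its symbol is $1-a\lambda\sum_i\widehat L(\omega_i)(1-\phi(\omega_i))^r$. By (3.2), this lies in $[-1,1]$. It also equals $1+O(|\omega|^{2r+2})$.

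**Local increments.** The high-order update is $\mathbf U^H=\Lambda\,\mathrm{RK}(\mathbf U^n)$. Comparison with (3.1) gives

$$\mathbf U^H=\mathbf U^L+\Delta t\,(D_i\mathbf A^i+\mathbf A^0),\qquad \mathbf A^i=\mathbf F^i(\mathbf U^n)-\Lambda\hat{\mathbf F}^i-aR_i\mathbf U^n,\quad \mathbf A^0=\Lambda\hat{\mathbf Q}-\frac{\boldsymbol\Sigma}{\Delta t}.$$

In the magnetic components of $\mathbf A^i$, replace $R_i\mathcal B^j$ by $R_i\mathcal B^j-R_j\mathcal B^i$. This leaves $D_i\mathbf A^i$ unchanged because $\operatorname{div}_h\mathcal B^n=0$. It also makes the magnetic block $A^{ij}$ antisymmetric.

For a node $z$ with indicator function $\mathbf 1_z$, put

$$\mathbf Z_z=\Delta t\,\big(D_i[\mathbf A^i(z)\mathbf 1_z]+\mathbf A^0(z)\mathbf 1_z\big).$$

This increment is supported on the $m$ nodes $z+d_k$, and $\mathbf U^H=\mathbf U^L+\sum_z\mathbf Z_z$.

**Limiter.** Let $\delta=h\ln(1/h)$ and $\epsilon_z=\delta\,(1+\mathcal E^n(z))$. For $\theta\in[0,1]$ and $x=z+d_k$, define

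$$\mathbf Y_z(x)=\mathbf U^L(x)+m\theta\mathbf Z_z(x),\qquad \zeta_z(x)=\frac1m\Big[\mathcal S^0(\mathbf Y_z(x))-\mathcal S^0(\mathbf U^L(x))\Big],$$

using the metric $g(t_{n+1},x)$. We accept $\theta$ if the following hold for all these $x$:

- **(L1)** $\mathbf Y_z(x)\in G^+$;
- **(L2)** $\theta|\mathbf A^\mu(z)|\le\epsilon_z$ for $\mu=0,\dots,3$;
- **(L3)** $|\zeta_z(x)|\le\epsilon_z$ and $\sum_x\zeta_z(x)\ge-\Delta t\,\epsilon_z$.

Set $\theta_z=1$ if this value is accepted. Otherwise let $\theta_z$ be any accepted value. The new scheme is

$$\mathbf U^{n+1}=\mathbf U^L+\sum_z\theta_z\mathbf Z_z.\tag{5.1}$$

**Theorem 5.1 (PCP property of the new high-order schemes).** *Assume (3.2), $\mathbf U^0\in G^+$ at every node, and $\operatorname{div}_h\mathcal B^0=0$. Then (5.1) is well defined, and $\mathbf U^n\in G^+$ and $\operatorname{div}_h\mathcal B^n=0$ for all $t_n\le T$. The updates of $\mathcal N^0$ and $\mathcal B$ are in conservation form. So is the update of $\mathcal T^0{}_j$ if $\partial_tg=\partial_jg=0$. If $g$ is constant, all eight components are updated in conservation form.*

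*Proof.* We argue by induction on $n$. Theorem 4.2 gives $\mathbf U^L\in G^+$, so $\theta=0$ is always accepted. The vector $\mathbf U^{n+1}(x)$ is the mean of the $m$ vectors $\mathbf Y_z(x)$, and so belongs to the convex set $G^+$. Each $\mathbf Z_z$ is DF, because $A^{ij}$ is antisymmetric and $\mathbf A^0$ has no magnetic components.

The difference $\mathbf U^{n+1}(x)-\mathbf U^n(x)$ consists of flux differences and the term

$$(1-\theta_x)\boldsymbol\Sigma(x)+\theta_x\Delta t\,\Lambda\hat{\mathbf Q}(x).\tag{5.2}$$

This term has no mass or magnetic components. If $\partial_tg=\partial_jg=0$, then $Q_j=0$ and $\sigma_{(j,l)}=0$ for all $l$, so its $j$th momentum component vanishes. If $g$ is constant, it vanishes entirely. ∎

## 6. Rigorous convergence analysis

Throughout this section the hypotheses of Theorem 5.1 hold, and $g,T,\Gamma,r,a,\lambda$ are fixed. Write $\langle f\rangle^n=h^3\sum_xf(t_n,x)$. Constants may depend on upper bounds for $\langle\mathcal E\rangle^0$ and $1/y_0$, but not on $h$ or $n$.

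**Theorem 6.1 (Energy bound and consistency).** *We have $\langle\mathcal E\rangle^n\le C$. For every scalar function $\varphi$ with $\|\varphi\|_{C^2}\le1$,*

$$\big|\langle\mathbf U\varphi\rangle^{n+1}-\langle\mathbf U\varphi\rangle^n-\Delta t\,\langle\mathbf F^\mu\partial_\mu\varphi+\mathbf Q\varphi\rangle^n\big|\le C\delta\Delta t,\qquad \big|\langle\mathcal B^i\partial_i\varphi\rangle^n\big|\le Ch.\tag{6.1}$$

*If also $\varphi\ge0$, then*

$$\langle\mathcal S^0\varphi\rangle^{n+1}-\langle\mathcal S^0\varphi\rangle^n-\Delta t\,\langle\mathcal S^\mu\partial_\mu\varphi\rangle^n\ge-C\delta\Delta t.\tag{6.2}$$

*Proof.* Multiply (3.3) by $\varphi(t_{n+1},x)$, sum over $x$, and collect the terms that originate at $X=(t_n,z)$. Apply (4.2) along the path $g(X+\tau\Delta_k)$, $0\le\tau\le1$. By Gronwall's inequality, $\mathcal T$ varies by $O(h\mathcal E(X))$ along this path. Therefore

$$\sigma_k=\tfrac12(\mathcal T:\partial_\nu g)(X)\,\Delta_k^\nu+O(h^2\mathcal E(X)),\tag{6.3}$$

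uniformly over all states. Taylor expansion and (3.4) now give

$$\sum_k\xi^k_\mu\varphi(X+\Delta_k)=\delta^0_\mu\varphi+\Delta t\,\partial_\mu\varphi+O(h^2),\qquad \sum_k\sigma_k\xi^k_\nu\varphi(X+\Delta_k)=\Delta t\,Q_\nu\varphi+O(h^2\mathcal E).\tag{6.4}$$

By (L2), the increment at $z$ contributes

$$\theta_z\Delta t\,(\mathbf A^0\varphi-\mathbf A^iD_i\varphi)(z)=O(\Delta t\,\epsilon_z).$$

With (2.6), this proves the first estimate in (6.1) with right side $C\delta\Delta t\,\langle1+\mathcal E\rangle^n$.

Apply that estimate to the components $\mathcal T^0{}_\nu$ with test functions $-\mathsf n^\nu/\sqrt\gamma$. We obtain

$$\langle\mathcal E\rangle^{n+1}\le\langle\mathcal E\rangle^n+C\Delta t\,\langle1+\mathcal E\rangle^n.$$

This yields the energy bound, and hence the first estimate as stated. The second estimate in (6.1) follows from $\langle\mathcal B^iD_i\varphi\rangle=0$.

By concavity, $\mathcal S^0(\mathbf U^{n+1})\ge\mathcal S^0(\mathbf U^L)+\sum_z\zeta_z$. Condition (L3) gives

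$$\sum_x\zeta_z(x)\varphi(x)\ge\varphi(z)\sum_x\zeta_z(x)-Ch\epsilon_z\ge-C\Delta t\,\epsilon_z.$$

For $\mathcal S^0(\mathbf U^L)$, use (4.5) with $f(y)=\ln(y/y_0)$, the first expansion in (6.4), and (2.6). This proves (6.2). ∎

In particular, suppose the numerical solutions converge almost everywhere to a $G$-valued function and their energy densities are equi-integrable. By (2.6) and Vitali's theorem, the limit is a DF weak solution satisfying the entropy inequality.

We next compare the numerical solution with a classical solution $\bar{\mathbf V}$, which we use as the auxiliary variable in the GQL current. Put $\eta=s-\bar s$ and $\bar\vartheta=\bar\psi\bar y=q\bar p/\bar\rho$. Define

$$\begin{aligned}\hat{\mathcal J}^\mu&=\mathcal J^\mu+\bar\vartheta\,(e^\eta-1-\eta)\,\mathcal N^\mu\\ &=-\mathcal T^\mu{}_\nu\bar u^\nu-\big[1+\bar\vartheta(1-\bar s)\big]\mathcal N^\mu-\bar\vartheta\mathcal S^\mu-\mathcal F^{\mu\nu}\bar b_\nu+\sqrt{-g}\,(\bar p+\tfrac12\bar b^2)\bar u^\mu.\end{aligned}\tag{6.5}$$

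By Lemma 2.2, this current is future causal or zero. The *relative energy* $\mathscr E=-\bar u_\mu\hat{\mathcal J}^\mu/\sqrt{-g}$ is therefore nonnegative and comparable to $\hat{\mathcal J}^0$.

**Theorem 6.2 (Convergence uniformly in the magnetization).**

*(a) Let $\bar{\mathbf V}$ be a DF solution of (1.1), and let $\varepsilon\in(0,1]$. Suppose that $\ln(\bar\rho/\varepsilon)$, $\ln(\bar p/\varepsilon)$, $\bar s$, $\bar u$ and $\bar b$ have $C^2$ norms at most $C_*$, and that $\varepsilon+\bar b^2\ge1/C_*$. Then*

$$\langle\mathscr E\rangle^n\le C\big(\langle\mathscr E\rangle^0+h\ln(1/h)\big),$$

*and pointwise*

$$|F-\bar F|^2+\varepsilon\min\Big\{1,\ |u-\bar u|^2+\Big|\frac\rho{\bar\rho}-1\Big|^2+\Big|\frac p{\bar p}-1\Big|^2\Big\}\le C\mathscr E.\tag{6.6}$$

*Here $C$ depends on $C_*$ but not on $\varepsilon$.*

*(b) Let $\bar F=\bar u\wedge\bar b$, where $\bar u$ is a future unit vector, $\bar b\perp\bar u$, $\bar b^2>0$, and $\bar u,\bar b\in C^2$. Suppose $\bar F$ solves the force-free equations $\nabla_\mu\bar F^{\mu\nu}=0$, $\nabla_\mu M^{\mu\nu}[\bar F]=0$ (see [14]). Then*

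$$\big\langle|F-\bar F|^2+wW^2\big\rangle^n\le C\Big(\big\langle|F-\bar F|^2+wW^2\big\rangle^0+h\ln(1/h)\Big).$$

*Proof.* (a) We have $1/y_0=e^{\bar s}\bar\rho/\bar\kappa\le C\varepsilon^{1-1/\Gamma}\le C$, so Theorem 6.1 is uniform in $\varepsilon$. Use the coefficients in (6.5) as test functions in (6.1) and (6.2), with $\bar b_0$ in the divergence estimate. The last term of (6.5) is a given $C^2$ field, and the grid mean of its spatial divergence is $O(h)$. We obtain

$$\langle\hat{\mathcal J}^0\rangle^{n+1}\le\langle\hat{\mathcal J}^0\rangle^n+\Delta t\,\big\langle\sqrt{-g}\,(\mathcal R_{\rm em}+\mathcal R_{\rm fl})\big\rangle^n+C\delta\Delta t,\tag{6.7}$$

where

$$\begin{aligned}\mathcal R_{\rm em}&=-M^{\mu\nu}[F]\nabla_\mu\bar u_\nu-F^{\mu\nu}\nabla_\mu\bar b_\nu+\tfrac12\nabla_\mu(\bar b^2\bar u^\mu),\\ \mathcal R_{\rm fl}&=-T_{\rm fl}^{\mu\nu}\nabla_\mu\bar u_\nu-\rho u^\mu\big[(1+\eta)\partial_\mu\bar\vartheta-\bar\vartheta\,\partial_\mu\bar s\big]+\nabla_\mu(\bar p\bar u^\mu).\end{aligned}$$

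By Gronwall's inequality, it suffices to prove (6.6) and $|\mathcal R_{\rm em}+\mathcal R_{\rm fl}|\le C\mathscr E$. We work in the rest frame of $\bar u$ and write $u=\chi(\bar u+v)$, with $v\perp\bar u$ and $|v|^2=1-\chi^{-2}$.

*Coercivity.* By (2.4), $\mathscr E=\mathscr E_{\rm fl}+\frac12|\mathbf E|^2+\frac12|\mathbf B-\bar{\mathbf b}|^2$, where $\mathscr E_{\rm fl}$ collects the fluid terms. Put $K=\kappa\chi$ and

$$\Pi(K)=\frac{K^\Gamma-\bar\kappa^\Gamma-\Gamma\bar\kappa^{\Gamma-1}(K-\bar\kappa)}{\Gamma-1}\ge0.$$

From (2.3) and $\chi^\Gamma\le\chi^2$,

$$\mathscr E_{\rm fl}\ge\rho\chi(\chi-1)+p(\chi^2-1)+\Pi(K)+\bar\vartheta\rho\chi(e^\eta-1-\eta).\tag{6.8}$$

Both sides are homogeneous of degree one in $(\rho,p,\bar\rho,\bar p)$. For the fluid estimates we may therefore rescale to $\varepsilon=1$.

If $|K-\bar\kappa|\ge\bar\kappa/2$, then $\Pi\ge c>0$. Otherwise we use $\Pi\ge c|K-\bar\kappa|^2$, $p(\chi^2-1)\ge K^\Gamma|v|^2$, and $\bar\vartheta\rho\chi=\bar\psi Ke^{-\eta}$. In both cases

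$$\mathscr E_{\rm fl}\ge c\min\{1,\ |v|^2+|K-\bar\kappa|^2+\eta^2\}.$$

Since $(v,K,\eta)$ are smooth coordinates for the fluid state, (6.6) follows.

Next, we have $p\le K^\Gamma\le C(1+\Pi)$, $\rho\chi e^\eta=K/\bar y$, and $1+|\eta|\le C(2e^\eta-1-\eta)$. Together with (6.8), these give $w\chi^2+\rho\chi|\eta|\le C(1+\mathscr E_{\rm fl})$. We conclude:

(∗) A smooth function of the fluid state is $O(\mathscr E_{\rm fl})$ if it vanishes to second order at the reference state and is $O(1+w\chi^2+\rho\chi|\eta|)$.

*Electromagnetic remainder.* Since $\mathcal R_{\rm em}$ is algebraic in $F$, we may evaluate it at a point by extending $F$ so that $\nabla F=0$ there. Then $\mathcal R_{\rm em}=\nabla_\mu J_{\rm em}^\mu$. Let $\bar{\mathbf j}$ be the electric current of $\bar F$. By (2.4) and Poynting's theorem for $F-\bar F$,

$$\mathcal R_{\rm em}=-M^{\mu\nu}[F-\bar F]\nabla_\mu\bar u_\nu+\mathbf E\cdot\bar{\mathbf j}.$$

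The momentum equation of the reference solution reads

$$\bar{\mathbf f}:=\bar{\mathbf j}\times\bar{\mathbf b}=\bar w\,\nabla_{\bar u}\bar u+\bar\kappa\,\nabla^\perp\bar\psi=O(\varepsilon),$$

where $\nabla^\perp$ is the gradient projected orthogonally to $\bar u$. Hence $\bar{\mathbf j}=c_0\bar{\mathbf b}+\mathbf j'$ with $|c_0|\le C$ and $|\mathbf j'|\le C\varepsilon$. Indeed, use the orthogonal decomposition where $\bar b^2\ge1/(2C_*)$. Elsewhere $\varepsilon\ge1/(2C_*)$, and we take $c_0=0$.

The numerical state is ideal, so $\mathbf E=-v\times\mathbf B$ and $\mathbf E\cdot\mathbf B=0$. Therefore

$$\mathbf E\cdot\bar{\mathbf j}=v\cdot\bar{\mathbf f}-c_0\,\mathbf E\cdot(\mathbf B-\bar{\mathbf b})+v\cdot\big(\mathbf j'\times(\mathbf B-\bar{\mathbf b})\big).\tag{6.9}$$

Since $\varepsilon|v|^2\le C\mathscr E$, this gives $\mathcal R_{\rm em}=v\cdot\bar{\mathbf f}+O(\mathscr E)$.

*Fluid remainder.* The reference solution satisfies

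$$\nabla_{\bar u}\bar s=0,\qquad \nabla_{\bar u}\bar\psi=-\Gamma\bar\kappa^{\Gamma-1}\nabla\cdot\bar u,\qquad d\bar\vartheta=\bar y\,d\bar\psi+\bar\vartheta\,d\bar s.$$

With $K_1=\bar y\rho\chi(1+\eta)=Ke^{-\eta}(1+\eta)$, substitution gives

$$\begin{aligned}\mathcal R_{\rm fl}+v\cdot\bar{\mathbf f}={}&-(w\chi^2-\bar w)\,v\cdot\nabla_{\bar u}\bar u-w\chi^2\,v\cdot\nabla_v\bar u-(K_1-\bar\kappa)\nabla_v\bar\psi\\ &-\bar\vartheta\rho\chi\eta\,\nabla_v\bar s-\big[p-\bar p-\Gamma\bar\kappa^{\Gamma-1}(K_1-\bar\kappa)\big]\nabla\cdot\bar u.\end{aligned}$$

Each term is homogeneous of degree one under the rescaling above. Each satisfies (∗), because $|v|<1$ and $K_1=\kappa+O(|v|^2+\eta^2)$ near the reference state. The sum is therefore $O(\mathscr E_{\rm fl})$, which proves (a).

(b) Replace (6.5) by $\mathcal J+\mathcal N$, with auxiliary variables $(\bar u,\bar b,0)$. This current is future causal, and its time component is comparable to $|F-\bar F|^2+wW^2$. Inequality (6.7) holds with $\mathcal R_{\rm fl}=-T_{\rm fl}^{\mu\nu}\nabla_\mu\bar u_\nu=O(wW^2)$. Now $\bar{\mathbf f}=0$ and $\mathbf j'=0$, so (6.9) gives $\mathcal R_{\rm em}=O(|F-\bar F|^2)$. Gronwall's inequality proves (b). ∎

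For the first-order scheme, where all $\theta_z=0$, the same proofs give $h$ in place of $h\ln(1/h)$. We now show that the limiter does not reduce the order on smooth flows. Let $\|\cdot\|$ denote the discrete $L^2$ norm.

**Theorem 6.3 (High-order convergence with the limiter).** *Let $\bar{\mathbf U}$ be a smooth DF solution with values in $G$ and $\bar s>0$. Assume also $3a\bar c\lambda<\omega_0$ and $\|\mathbf U^0-\bar{\mathbf U}(0)\|=O(h^{2r})$. For sufficiently small $h$, all $\theta_z$ equal one, and*

$$\max_{t_n\le T}\|\mathbf U^n-\bar{\mathbf U}(t_n)\|\le Ch^{2r}.$$

Suitable initial data are obtained by writing $\bar{\mathcal B}(0)$ as a constant plus a curl and replacing $\partial_i$ by $D_i$.

*Proof. Step 1: symmetrization.* We recover the known symmetrization [18, 24] from (6.5). For a pair of ideal states, write

$$\Psi^\mu(\mathbf V,\bar{\mathbf V}):=\hat{\mathcal J}^\mu/\bar\vartheta=-\mathcal S^\mu(\mathbf V)-\boldsymbol\Phi(\bar{\mathbf V})\cdot\mathbf F^\mu(\mathbf V)+\Phi_0(\bar{\mathbf V})\,\mathcal F^{0\mu}+\text{a function of }\bar{\mathbf V}.$$

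For every timelike $\xi$, the function $\xi_\mu\Psi^\mu$ is nonnegative and vanishes at $\mathbf V=\bar{\mathbf V}$. Thus $\partial_{\mathbf V}\Psi^\mu=0$ on the diagonal. Differentiating this identity shows that the Hessian in $\mathbf V$ on the diagonal is

$$\mathsf H^\mu=(\partial\boldsymbol\Phi)^\top\partial\mathbf F^\mu-\partial\Phi_0\otimes\partial\mathcal F^{0\mu}.$$

These matrices are symmetric and satisfy $a\mathsf H^0\pm\mathsf H^i\ge0$. By (6.6), $\mathsf H^0$ is positive definite. It follows that $\partial\mathbf U/\partial\mathbf V$ is invertible, so $\mathbf V$ depends smoothly on $\mathbf U$ and $g$. Taking $\mathbf U$ as coordinates, we obtain for every $\mathbf e\in\mathbb R^8$

$$(\partial_{\mathbf U}\mathbf F^i)\,\mathbf e=(\mathsf H^0)^{-1}\mathsf H^i\mathbf e+e_{\mathcal B}^i\,(\mathsf H^0)^{-1}\partial\Phi_0,\tag{6.10}$$

where $e_{\mathcal B}$ is the magnetic part of $\mathbf e$.

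*Step 2: stability.* Let $\bar{\mathbf U}^n$ denote the exact nodal values, and put $\mathbf e=\mathbf U^n-\bar{\mathbf U}^n$. Suppose inductively that $\|\mathbf e\|_\infty\le h$. Evaluate $\mathsf H^\mu$ at $\bar{\mathbf U}^n$ and set $\|\mathbf e\|_n^2=\langle\mathbf e\cdot\mathsf H^0\mathbf e\rangle$.

The operators $\Delta t\,D_i$ are uniformly bounded in $\ell^2$ and $\ell^\infty$. Hence all Runge–Kutta stages started from $\mathbf U^n$ or $\bar{\mathbf U}^n$ lie within $O(h)$ of $\bar{\mathbf U}^n$, and so are admissible. Their differences $\mathbf e^{(j)}$ satisfy $\|\mathbf e^{(j)}\|\le C\|\mathbf e\|$. The stages preserve $\operatorname{div}_h\mathcal B$, so

$$\operatorname{div}_he^{(j)}_{\mathcal B}=-\operatorname{div}_h\bar{\mathcal B}^n=O(h^{2r}).$$

Commutators of $D_i$ with smooth coefficients are bounded. By the mean value theorem and (6.10), $\Delta t$ times the difference of the right-hand sides at stage $j$ equals

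$$\mathsf Z\mathbf e^{(j)}+O\big(h\|\mathbf e\|+h^{2r+1}\big),\qquad \mathsf Z=-\frac{\Delta t}2(\mathsf H^0)^{-1}\sum_i\big(\mathsf H^iD_i+D_i\mathsf H^i\big).$$

The operator $\mathsf Z$ is skew-adjoint for $\|\cdot\|_n$, and $\|\mathsf Z\|_n\le3a\bar c\lambda+Ch\le\omega_0$. The spectral theorem gives $\|P(\mathsf Z)\|_n\le1$.

The filter $\Lambda$ is an $\ell^2$ contraction that commutes with $(\mathsf H^0)^{1/2}$ up to $O(h)$. Thus $\|\Lambda\|_n\le1+Ch$. Taylor expansion gives $\Lambda\,\mathrm{RK}(\bar{\mathbf U}^n)=\bar{\mathbf U}^{n+1}+O(h^{2r+1})$. Combining these estimates,

$$\|\mathbf U^H-\bar{\mathbf U}^{n+1}\|_{n+1}\le(1+Ch)\|\mathbf e\|_n+Ch^{2r+1}.\tag{6.11}$$

*Step 3: the limiter accepts $\theta=1$.* By (6.3) and (3.4), $\boldsymbol\Sigma/\Delta t=\mathbf Q(\bar{\mathbf U}^n)+O(h)$. Also $R_i\mathbf U^n=O(h)$. Hence $\mathbf A^\mu=O(h)$, and $\mathbf Y_z=\bar{\mathbf U}^{n+1}+O(h)$ for $\theta=1$. Since $\bar s>0$ and $\delta/h\to\infty$, conditions (L1) and (L2) hold for small $h$. Furthermore,

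$$\zeta_z(x)=\partial_{\mathbf U}\mathcal S^0(\bar{\mathbf U}^n(z))\cdot\mathbf Z_z(x)+O(h^2),\qquad \sum_x\mathbf Z_z(x)=\Delta t\,\mathbf A^0(z)=O(h^2).$$

So $\zeta_z=O(h)$ and $\sum_x\zeta_z=O(h^2)$, which gives (L3). Therefore $\mathbf U^{n+1}=\mathbf U^H$.

Iterating (6.11) gives $\|\mathbf U^{n+1}-\bar{\mathbf U}^{n+1}\|\le Ch^{2r}$, with $C$ independent of $n$. The maximum norm of this error is at most $Ch^{2r-3/2}\le h$, because $2r\ge4$. This closes the induction. ∎

## 7. Conclusions

We have constructed explicit GRMHD schemes of arbitrarily high order that preserve the physical constraints without floors, under a CFL condition independent of the solution. Discretizing the gravitational source by adiabatic transfer reduces the GQL analysis in curved spacetime to the exact identity (4.6). Its only indefinite term is the discrete magnetic divergence, which the schemes keep at zero. The same GQL current yields the entropy inequalities and the error estimates.

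The results assume an ideal gas, a prescribed metric, a periodic coordinate grid and exact arithmetic, and we have not tested the schemes numerically. The error estimates require a classical reference solution. After shocks form, the PCP property and consistency persist, but convergence remains conditional. In a stationary spacetime, (5.2) shows that the energy $-\mathcal T^0{}_0$ is updated conservatively wherever $\theta_x=1$, and (6.1) bounds its total drift by $O(h\ln(1/h))$. We do not know whether its exact conservation is compatible with the PCP property under a solution-independent time step.
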